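\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\V{\mathcal{V}}
\def\LL{\mathcal{L}}
\def\dom{\mathfrak{D}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\ii{{\rm i}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Resonance in systems of Timoshenko type]
{Resonance and stability in abstract\\ systems of Timoshenko type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
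We study the thermoelastic system
$$
\begin{cases}
\rho_1\ddot\varphi+aD(D\varphi+\psi)=0\\
\rho_2\ddot\psi+bA\psi+a(D\varphi+\psi)-B\theta=0\\
\rho_3\dot\theta+C\theta+B^*\dot\psi=0
\end{cases}
$$
where $A$ and $D$ are unrelated strictly positive selfadjoint operators, while $B$ and $C$ have the
orders of $A^\gamma$ and $A^\beta$. No commutativity or compactness is assumed. The solution semigroup
is shown to be exponentially stable if and only if $2\gamma=\max\{\beta,1-\beta\}$ and a resonance
inequality holds between shear and bending waves. For $D=A^{\frac12}$, this inequality reduces to the
equality of the wave speeds when $\beta\geq\frac12$, and the threshold $\frac12$ is sharp. For
$D=A^{\frac12}$ we also obtain optimal polynomial decay rates, together with an explicit two-sided
decay law when $B$ and $C$ are general functions of $A$.
\end{abstract}

\maketitle

\section{Introduction}

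\noindent
Let $A$ and $D$ be unbounded selfadjoint operators on a separable complex Hilbert space $H$, both
bounded below by a positive constant. No relation between them is required, and their inverses need not
be compact. Given positive constants $\rho_1,\rho_2,\rho_3,a,b$, we study the system
\begin{equation}
\label{SYS}
\begin{cases}
\rho_1\ddot\varphi+aD(D\varphi+\psi)=0,\\
\rho_2\ddot\psi+bA\psi+a(D\varphi+\psi)-B\theta=0,\\
\rho_3\dot\theta+C\theta+B^*\dot\psi=0.
\end{cases}
\end{equation}
Of the thermal operators we prescribe only the orders $\beta\geq0$ and $\gamma\in\R$ in the scale
$H^r=\dom(A^{\frac r2})$:
\begin{itemize}
\item[(H1)] $C$ is positive selfadjoint, $\dom(C^{\frac12})=H^\beta$, and $\|C^{\frac12}\cdot\|$ is an
equivalent norm on $H^\beta$;
\smallskip
\item[(H2)] $B$ is an isomorphism of $H^r$ onto $H^{r-2\gamma}$ for every $|r|\leq\beta$.
\end{itemize}
Then \eqref{SYS} generates a contraction semigroup $S(t)=\e^{tL}$ on the energy space. Real spaces are
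covered by complexification.

\begin{remark}
Let $A=-\partial_{xx}$ on $(0,\ell)$ with Dirichlet conditions, and take $D=A^{\frac12}$,
$B=-A^{\frac12}\delta(x)$ and $C=-\partial_xc(x)\partial_x$. If $\delta$ is Lipschitz, $c$ is bounded and
measurable, and both have positive infimum, then (H1)--(H2) hold with $\beta=1$ and $\gamma=\frac12$.
After applying the isometry $\partial_xA^{-\frac12}$ to $\psi$, system \eqref{SYS} becomes the usual
thermoelastic Timoshenko beam with variable thermal coefficients, with $\varphi=\psi_x=\theta=0$ at the
endpoints and $\psi$ of zero mean.
\end{remark}

Since the works of Soufyane \cite{SOU} and of Mu\~noz Rivera and Racke \cite{MRR}, the uniform decay of
Timoshenko systems has been tied to the number
$$\chi=\frac a{\rho_1}-\frac b{\rho_2}.$$
Our starting point is the paper of Danese, Dell'Oro and Pata \cite{DDP}, which deals with
\begin{equation}
\label{MODEL}
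D=A^{\frac12},\qquad B=\delta A^\gamma,\qquad C=cA\qquad(\delta,c>0).
\end{equation}
Its main theorem says that $S(t)$ is then exponentially stable exactly when $\chi=0$ and
$\gamma=\frac12$. For the concrete beam, polynomial rates are obtained in \cite{CJMR}, and the necessity
of $\chi=0$ under full Dirichlet conditions in \cite{LIMA}. Optimal rates for a beam with fractional
mechanical damping are found in \cite{OL}, and hyperbolic heat laws lead to modified stability
numbers \cite{DP1,SAM}. Without the shear variable, and with $B$ and $C$ powers of $A$, one has the
hyperbolic--parabolic system of \cite{ABB,ASL,HL}.

In the generality of \eqref{SYS} there are no wave speeds to compare, and we compare operators instead.
The frequencies of the shear waves are described by
$$P=\sqrt{a/\rho_1}\,D,$$
and those of the bending waves by the positive operator $N$ defined, in the sense of forms, by
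$$
N^2=\begin{cases}
\dfrac b{\rho_2}A&\text{if }\beta\geq\frac12,\\[3mm]
\dfrac b{\rho_2}A+\dfrac1{\rho_2\rho_3}BB^*&\text{if }\beta<\frac12.
\end{cases}
$$
We also set
$$\kappa=\max\{\beta,1-\beta\}.$$
Our main result is the following characterization.

\begin{thm}
\label{A}
The semigroup $S(t)$ is exponentially stable if and only if $2\gamma=\kappa$ and there exists $\eps>0$
such that
\begin{equation}
\label{RES}\tag{R}
\|(P-\lambda)w\|+\|(N-\lambda+\ii)^{-1}w\|\geq\eps\|w\|,\quad\forall\lambda>0,\ \forall w\in\dom(P).
\end{equation}
\end{thm}

The resonance condition \eqref{RES} is an inequality of Hautus type (cf.\ \cite{MIL}). It says that a
shear wave of frequency $\lambda$ must carry a fixed portion of its mass on bending frequencies at
bounded distance from $\lambda$. For $D=A^{\frac12}$ it can often be made explicit.

\begin{cor}
Let $D=A^{\frac12}$.
\begin{itemize}
\item[{\rm(i)}] If $\beta\geq\frac12$, then $S(t)$ is exponentially stable if and only if $\chi=0$ and
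$2\gamma=\beta$.
\smallskip
\item[{\rm(ii)}] If $\beta<\frac12$ and $B=\delta A^\gamma$, then $S(t)$ is exponentially stable if and
only if $\beta=0$ and
\begin{equation}
\label{EXC}
\gamma=\frac12,\qquad\chi=\frac{\delta^2}{\rho_2\rho_3}.
\end{equation}
\end{itemize}
\end{cor}

The main theorem of \cite{DDP} is the case \eqref{MODEL} of (i). In (ii), the special form of $B$ cannot
be dropped. For each $\beta\in(0,\frac12)$ we construct a coupling that does not commute with $A$ and
stabilizes the system exponentially, although no coupling $\delta A^\gamma$ does. Hence, below
$\beta=\frac12$, no criterion in terms of $\beta,\gamma,\chi$ can replace \eqref{RES}.

Our second result describes the slower types of decay (see \S\ref{Scrit} for the terminology). Define
$$
\omega=\begin{cases}
\max\{2\gamma-\beta,\ \kappa-2\gamma\}&\text{if }\chi=0,\\
\max\{2\gamma-\beta,\ 1+\kappa-2\gamma\}&\text{if }\chi\neq0.
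\end{cases}
$$
This number is nonnegative, and it vanishes only when $\chi=0$ and $2\gamma=\beta\geq\frac12$.

\begin{thm}
\label{B}
Let $D=A^{\frac12}$. Then $S(t)$ is stable, and it is semiuniformly stable if and only if
$2\gamma\leq1+\beta$. If $\omega>0$, then
\begin{equation}
\label{RATE}
\|S(t)L(1-L)^{-2}\|={\rm O}\big(t^{-\frac1{2\omega}}\big)\quad\text{as }t\to\infty.
\end{equation}
This rate is optimal, in the sense that ${\rm O}$ cannot be replaced by ${\rm o}$,
\begin{itemize}
\item[{\rm(i)}] for all $B$ and $C$, if $\beta\geq\frac12$;
\smallskip
\item[{\rm(ii)}] for $B=\delta A^\gamma$ and $C=cA^\beta$, if $\beta<\frac12$ and \eqref{EXC} fails.
\end{itemize}
For the operators in {\rm(ii)}, if $0<\beta<\frac12$ and \eqref{EXC} holds, the optimal rate is
$t^{-\frac1{2\beta}}$.
\end{thm}

When $2\gamma\leq1+\beta$, the left-hand side of \eqref{RATE} is comparable to $\|S(t)L^{-1}\|$. For the
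system \eqref{MODEL}, the optimal rate is
$$
t^{-\frac1{|4\gamma-2|}}\quad\text{if }\chi=0,\ \gamma\neq\tfrac12,\qquad\qquad
t^{-\frac1{\max\{4\gamma-2,\,4-4\gamma\}}}\quad\text{if }\chi\neq0.
$$
No polynomial rates are given in \cite{DDP}. Theorem \ref{B} also settles the cases left open there when
$A^{-1}$ is not compact: stability for $\gamma\notin[\frac12,1]$, and semiuniform stability for
$\gamma<\frac12$. For $\beta<\frac12$, the rate \eqref{RATE} is the best one valid in the whole class
(H1)--(H2). An individual noncommuting system may decay faster, and we do not determine its exact rate.

Finally, if all the operators are functions of $A$, the hypotheses (H1)--(H2) can be removed. This is in
the spirit of the analysis of the damped wave equation in \cite{DP2}. Let
\begin{equation}
\label{COMM}
D=A^{\frac12},\qquad B=\sqrt{\rho_2\rho_3}\,f(A),\qquad C=\rho_3\,g(A),
\end{equation}
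where $f$ and $g$ are real Borel functions on $\sigma(A)$, with $f\neq0$ and $g>0$ everywhere. For
$\alpha\in\sigma(A)$, put
$$p=\sqrt{a\alpha/\rho_1},\qquad q=\sqrt{b\alpha/\rho_2},\qquad k=\sqrt{a/\rho_2},$$
and, with $f=f(\alpha)$ and $g=g(\alpha)$,
\begin{equation}
\label{TAU}
\tau(\alpha)=\frac{17}g+\frac{16(g^2+q^2)}{f^2g}+\frac{f^2}{q^2g}
+\frac{4g(\chi\alpha-k^2)^2}{k^2p^2f^2}+\frac{4(\chi\alpha+k^2-f^2)^2}{k^2f^2g}.
\end{equation}

\begin{thm}
\label{C}
Assume \eqref{COMM}. For every bounded Borel function $\Phi$ and every $t\geq0$,
$$
\esssup\,|\Phi|\,\e^{-25t/\tau}\leq\|S(t)\Phi(A)\|\leq2\esssup\,|\Phi|\,\e^{-t/(3\tau)},
$$
where the essential suprema refer to the spectral measure of $A$. Moreover, $S(t)$ is stable, and it is
exponentially stable if and only if $\tau$ is essentially bounded.
\end{thm}

Let us explain the mechanism behind Theorem \ref{A}. On a bending wave of frequency $\lambda$, the heat
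equation acts as a friction of size $\lambda^{2(2\gamma-\kappa)}$. If $2\gamma<\kappa$, the friction
fades at high frequencies. If $2\gamma>\kappa$, it blocks the rotation, and the shear waves travel
almost freely. In the balanced case the bending waves are damped uniformly, and \eqref{RES} decides
whether they drain the energy of the shear waves. The two forms of $N$ arise because a fast vibration is
isothermal when $\beta>\frac12$ and adiabatic when $\beta<\frac12$.

\subsection*{Plan of the paper}
Notation and known decay criteria are collected in \S\ref{Sset} and \S\ref{Scrit}. The semigroup is
constructed in \S\ref{Ssem}, and the basic resolvent estimates are derived in \S\ref{Sres}. The two
implications of Theorem \ref{A} are proved in \S\ref{Sexp} and \S\ref{Slack}, while \S\ref{Sreson}
contains the Corollary and the noncommuting example. Theorems \ref{C} and \ref{B} are proved in
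\S\ref{Scomm} and \S\ref{Spol}, in this order.

\section{Functional Setting}
\label{Sset}

\noindent
We write $\|u\|_r=\|A^{\frac r2}u\|$ and identify $H^{-r}$ with the dual of $H^r$. Inner products and
duality pairings are both denoted by $\la\cdot,\cdot\ra$. The letter $K$ stands for a generic positive
constant, and $u\asymp v$ means $u/K\leq v\leq Ku$. Besides $P$ and $k$, we use
$$
Q=\sqrt{b/\rho_2}\,A^{\frac12},\qquad F=\frac B{\sqrt{\rho_2\rho_3}},\qquad G=\frac C{\rho_3},
\qquad s=2\gamma-\beta.
$$
By (H1)--(H2) and duality, the maps
\begin{equation}
\label{ISO}
G:H^\beta\to H^{-\beta},\qquad F:H^r\to H^{r-2\gamma},\qquad F^*:H^{r+2\gamma}\to H^r\qquad(|r|\leq\beta)
\end{equation}
are isomorphisms. The operator $N$ will be needed only when $2\gamma\leq\kappa$. In that case
$\dom(N)=H^1$ and $\|Nu\|\asymp\|u\|_1$.

Given $\lambda>0$ and $\eta\in(0,\frac12]$, we call $\Pi_-$, $\Pi$ and $\Pi_+$ the spectral projections
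of $Q$ on the intervals $(0,\eta\lambda)$, $[\eta\lambda,\lambda/\eta]$ and $(\lambda/\eta,\infty)$.
Generic constants never depend on $\lambda$, and those depending on $\eta$ are written $K_\eta$. For
fixed $r,r'\in\R$,
\begin{equation}
\label{BAND}
\|\Pi u\|_r\leq K_\eta\lambda^{r-r'}\|u\|_{r'}.
\end{equation}

Following \cite[\S9]{DDP}, with each $\alpha\in\sigma(A)$ we associate unit vectors $w_n$ whose spectral
measures are supported in $(\alpha-\frac1n,\alpha+\frac1n)$. For every continuous function $\Phi$,
\begin{equation}
\label{WEYL}
\Phi(A)w_n-\Phi(\alpha)w_n\to0.
\end{equation}

\section{Decay Criteria for Contraction Semigroups}
\label{Scrit}

\noindent
A contraction semigroup $S(t)=\e^{tL}$ on a Hilbert space is \emph{stable} if $S(t)x\to0$ for every $x$,
\emph{semiuniformly stable} if $\|S(t)(1-L)^{-1}\|\to0$, and \emph{exponentially stable} if $\|S(t)\|$
decays exponentially. For $\lambda\in\R$, let
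$$R(\lambda)=\|(\ii\lambda-L)^{-1}\|,$$
with $R(\lambda)=\infty$ if $\ii\lambda\in\sigma(L)$. Since boundary points of the spectrum are
approximate eigenvalues,
$$R(\lambda)^{-1}=\inf\big\{\|(\ii\lambda-L)x\|:\,x\in\dom(L),\ \|x\|=1\big\}.$$
The four statements below are taken from \cite{PRU}, \cite{BD}, \cite{BT} and \cite[Theorem 8.4]{BCT},
respectively.

\begin{theorem}
\label{CRIT}
The following hold.
\begin{itemize}
\item[{\rm(i)}] $S(t)$ is exponentially stable if and only if $R$ is bounded.
\item[{\rm(ii)}] $S(t)$ is semiuniformly stable if and only if $R$ is everywhere finite.
\item[{\rm(iii)}] If $R$ is everywhere finite and $R(\lambda)={\rm O}(|\lambda|^\nu)$ at infinity, with
$\nu>0$, then $\|S(t)L^{-1}\|={\rm O}(t^{-1/\nu})$.
\item[{\rm(iv)}] If $\sigma(L)\cap\ii\R=\{0\}$, $R(\lambda)={\rm O}(|\lambda|^{-1})$ at zero and
$R(\lambda)={\rm O}(|\lambda|^\nu)$ at infinity, with $\nu\geq1$, then
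$\|S(t)L(1-L)^{-2}\|={\rm O}(t^{-1/\nu})$.
\end{itemize}
\end{theorem}

\section{The Contraction Semigroup}
\label{Ssem}

\noindent
The variables
$$
x=\big(\sqrt{\rho_1}\,\dot\varphi,\ \sqrt a\,(D\varphi+\psi),\ \sqrt{\rho_2}\,\dot\psi,\
\sqrt b\,A^{\frac12}\psi,\ \sqrt{\rho_3}\,\theta\big)
$$
identify the energy space isometrically with $\HH=H\times H\times H\times H\times H$, and turn
\eqref{SYS} into $\dot x=\LL x$, where
$$
\LL x=\big(-Px_2,\ Px_1+kx_3,\ -kx_2-Qx_4+Fx_5,\ Qx_3,\ -F^*x_3-Gx_5\big).
$$
Setting $m=\max\{1,s\}$, we see from \eqref{ISO} that $\LL$ maps
$$\V=\dom(P)\times\dom(P)\times H^m\times H\times H^\beta$$
into $H\times H\times H^{-m}\times H\times H^{-\beta}$. We define $L$ as the restriction of $\LL$ to
$$\dom(L)=\{x\in\V:\,\LL x\in\HH\}.$$
Let $\Sigma={\rm diag}(1,-1,1,-1,-1)$. Term by term, for all $x,z\in\V$ we have
\begin{equation}
\label{SYM}
\Re\la\LL x,x\ra=-\|G^{\frac12}x_5\|^2,\qquad\la\Sigma\LL x,z\ra=\la x,\Sigma\LL z\ra.
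\end{equation}

\begin{proposition}
The operator $L$ generates a contraction semigroup $S(t)$ on $\HH$, and $L^*=\Sigma L\Sigma$. In
particular, $R(-\lambda)=R(\lambda)$.
\end{proposition}

\begin{proof}
The terms containing $k$ form a bounded skew-adjoint operator, so for generation we may take $k=0$. The
first two components then decouple and generate a unitary group. For the other three, the equation
$(1-L)x=y$ amounts to $x_4=y_4+Qx_3$, $x_5=(1+G)^{-1}(y_5-F^*x_3)$ and
$$\big[1+Q^2+F(1+G)^{-1}F^*\big]x_3=y_3-Qy_4+F(1+G)^{-1}y_5\in H^{-m}.$$
By \eqref{ISO}, the form of the operator in brackets is equivalent to
$\|x_3\|_1^2+\|x_3\|_s^2$. Hence there is a solution $x_3\in H^m$, and $x_5\in H^\beta$. As $L$ is
dissipative by \eqref{SYM}, the Lumer--Phillips theorem applies. Finally, \eqref{SYM} gives
$\Sigma L\Sigma\subset L^*$, and equality holds because both operators are generators.
\end{proof}

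\begin{proposition}
\label{ZERO}
The operator $L$ is injective, and $0\in\rho(L)$ if and only if $s\leq1$.
\end{proposition}

\begin{proof}
The equation $Lx=y$ determines successively
\begin{equation}
\label{INV}
\begin{gathered}
x_2=-P^{-1}y_1,\qquad x_3=Q^{-1}y_4,\qquad x_1=P^{-1}(y_2-kx_3),\\
x_5=-G^{-1}(y_5+F^*x_3),\qquad x_4=Q^{-1}(Fx_5-kx_2-y_3).
\end{gathered}
\end{equation}
If $s\leq1$, these formulae define an element of $\V$ for every $y\in\HH$, by \eqref{ISO}. If $s>1$,
every $y$ in the range of $L$ has $y_4\in H^{s-1}\neq H$.
\end{proof}

\section{The Resolvent Equation}
\label{Sres}

\noindent
Let $\lambda>0$, let $x\in\dom(L)$ be a unit vector, and put
$$y=(\ii\lambda-L)x,\qquad d=\|y\|^{\frac12}.$$
In components,
\begin{align}
\label{r1}&\ii\lambda x_1+Px_2=y_1,\\
\label{r2}&\ii\lambda x_2-Px_1-kx_3=y_2,\\
\label{r3}&\ii\lambda x_3+kx_2+Qx_4-Fx_5=y_3,\\
\label{r4}&\ii\lambda x_4-Qx_3=y_4,\\
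\label{r5}&\ii\lambda x_5+F^*x_3+Gx_5=y_5.
\end{align}
Combining \eqref{r1} with \eqref{r2}, and \eqref{r3} with \eqref{r4}, we obtain
\begin{align}
\label{SHEAR}&(P\mp\lambda)(x_2\mp\ii x_1)=y_1\pm\ii(y_2+kx_3),\\
\label{BEND}&(Q^2-\lambda^2)x_3+\ii\lambda kx_2=\ii\lambda(y_3+Fx_5)-Qy_4.
\end{align}
The first identity in \eqref{SYM} gives
\begin{equation}
\label{DISS}
\|x_5\|_\beta+\|Fx_5\|_{-s}+\|Gx_5\|_{-\beta}\leq Kd.
\end{equation}
By the second one, $\la\Sigma Lx,x\ra$ is real. Thus $\lambda\la\Sigma x,x\ra=\Im\la\Sigma y,x\ra$, which
yields the equipartition estimate
\begin{equation}
\label{EQUI}
1\leq2\|x_1\|^2+2\|x_3\|^2+\frac{\|y\|}\lambda.
\end{equation}

The first lemma bounds the angular velocity in terms of the dissipation.

\begin{lemma}
\label{UPPER}
Fix $\lambda_0>0$. If $\lambda\geq\lambda_0$ and $d\leq1$, then
$$
\|\Pi x_3\|\leq K_\eta\lambda^{\kappa-2\gamma}d,\qquad
\|(1-\Pi)x_3\|\leq K\eta+K(1+\lambda^{s-1})d.
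$$
\end{lemma}

\begin{proof}
From \eqref{r5},
$$x_3=(F^*)^{-1}(y_5-Gx_5)-\ii\lambda(F^*)^{-1}x_5.$$
By \eqref{ISO} and \eqref{DISS}, the first term is bounded by $Kd$ in $H^{2\gamma-\beta}$, and the second
by $K\lambda d$ in $H^{2\gamma+\beta}$. The estimate of $\Pi x_3$ now follows from \eqref{BAND}.

Next, \eqref{r4} gives $\|Qx_3\|\leq K\lambda$, so that $\|\Pi_+x_3\|\leq K\eta$. Finally, by \eqref{r3}
and \eqref{DISS},
\begin{align*}
\lambda\|\Pi_-x_3\|&\leq\eta\lambda\|x_4+Q^{-1}(kx_2-y_3)\|+\|\Pi_-Fx_5\|\\
&\leq K\eta\lambda+K(1+\lambda^s)d.\qedhere
\end{align*}
\end{proof}

The second lemma is our tool for bounding $R$ from below. It allows test vectors outside $\dom(L)$, with
an error in the heat equation that is small only in $H^{-\beta}$. Square-root bounds of this kind are
familiar for damped equations, see e.g.\ \cite{CPSST}.

\begin{lemma}
\label{LOWER}
Let $R(\lambda)<\infty$, and let $x\in\V$ satisfy
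$$(\ii\lambda-\LL)x=y+(0,0,0,0,h)$$
with $y\in\HH$ and $h\in H^{-\beta}$. Then
$$\|x\|\leq R(\lambda)\|y\|+K\sqrt{R(\lambda)}\,\|h\|_{-\beta}.$$
\end{lemma}

\begin{proof}
Let $z=(-\ii\lambda-L)^{-1}\Sigma x$. Then $\|z\|\leq R(\lambda)\|x\|$ and
$$\|G^{\frac12}z_5\|^2=\Re\la\Sigma x,z\ra\leq R(\lambda)\|x\|^2.$$
On the other hand, \eqref{SYM} gives
$$
\|x\|^2=\la x,\Sigma(-\ii\lambda-L)z\ra=\la\Sigma(\ii\lambda-\LL)x,z\ra
\leq\|y\|\|z\|+\|h\|_{-\beta}\|z_5\|_\beta,
$$
and the claim follows.
\end{proof}

\section{Exponential Stability}
\label{Sexp}

\noindent
We prove the sufficiency part of Theorem \ref{A}. From now on we write
$$T=(N-\lambda+\ii)^{-1},$$
noting that $T$ and $(N-\lambda)T$ are contractions.

\begin{theorem}
If $2\gamma=\kappa$ and \eqref{RES} holds, then $S(t)$ is exponentially stable.
\end{theorem}

\begin{proof}
Here $0\leq s\leq1$, so $R$ is bounded near zero by Proposition \ref{ZERO}. Suppose that $R$ is
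unbounded. Then there are sequences $\lambda\geq\lambda_0>0$ and $x\in\dom(L)$, whose index we omit,
with $\|x\|=1$ and $y=(\ii\lambda-L)x\to0$.

Lemma \ref{UPPER} gives $\limsup\|x_3\|\leq K\eta$ for every $\eta$, hence $x_3\to0$. By \eqref{EQUI},
$\liminf\|x_1\|^2\geq\frac12$. Setting $w=x_2-\ii x_1$, we infer from \eqref{SHEAR} that
$$(P-\lambda)w\to0,\qquad x_2+\ii x_1\to0.$$
Thus $\liminf\|w\|^2\geq2$ and $w-2x_2\to0$. To contradict \eqref{RES}, it suffices to show that
$u=Tx_2$ tends to zero.

We claim that
\begin{equation}
\label{SECOND}
(N^2-\lambda^2)x_3+\ii\lambda kx_2=\lambda\xi+\xi',\qquad\text{where }\|\xi\|+\|\xi'\|_{-1}\to0.
\end{equation}
If $\beta\geq\frac12$, then $N=Q$ and $s=0$, and \eqref{SECOND} follows from \eqref{BEND} and
\eqref{DISS}. If $\beta<\frac12$, then $N^2=Q^2+FF^*$, and we insert in \eqref{BEND} the identity
$$\ii\lambda Fx_5=-FF^*x_3+F(y_5-Gx_5)$$
coming from \eqref{r5}. Since $2\gamma+\beta=1$, the operator $F$ maps $H^{-\beta}$ into $H^{-1}$, and
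the last term tends to zero in $H^{-1}$ by \eqref{DISS}. This proves \eqref{SECOND}.

The operators $\lambda(N+\lambda)^{-1}:H\to H$ and $(N+\lambda)^{-1}:H^{-1}\to H$ are bounded uniformly in
$\lambda$. Applying $T(N+\lambda)^{-1}$ to \eqref{SECOND} and recalling that $x_3\to0$, we get
$\lambda(N+\lambda)^{-1}u\to0$. Besides,
$$\|(N+\lambda)u\|\leq\|(N-\lambda)Tx_2\|+2\lambda\|Tx_2\|\leq1+2\lambda.$$
Therefore
$$\|u\|^2\leq\|(N+\lambda)u\|\,\|(N+\lambda)^{-1}u\|\leq K\lambda\|(N+\lambda)^{-1}u\|\to0.$$
This contradiction shows that $R$ is bounded, and Theorem \ref{CRIT} applies.
\end{proof}

\section{Lack of Exponential Stability}
\label{Slack}

\noindent
The next theorem completes the proof of Theorem \ref{A}.

\begin{theorem}
If $2\gamma\neq\kappa$, or if $2\gamma=\kappa$ and \eqref{RES} fails, then $S(t)$ is not exponentially
stable.
\end{theorem}

\begin{proof}
Suppose that $R$ is bounded. Then $s\leq1$ by Proposition \ref{ZERO}, so $m=1$. In the notation of Lemma
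\ref{LOWER}, we have
\begin{equation}
\label{TEST}
\|x\|\leq K\big(\|y\|+\|h\|_{-\beta}\big),\quad\forall\lambda>0,\ \forall x\in\V.
\end{equation}
We always take for $y_1,\dots,y_4$ and $h$ the left-hand sides of \eqref{r1}--\eqref{r5}, with $y_5=0$.
In each of three cases we construct vectors violating \eqref{TEST}.

\medskip
\noindent$\bullet$ {\bf The case $2\gamma>\kappa$.}
Since $P$ is unbounded, there are $\lambda\to\infty$ and unit vectors $w$ with $(P-\lambda)w\to0$. Fix
$\eta$ and set
\begin{gather*}
x_1=\ii w,\qquad x_2=w,\qquad x_3=-\ii\lambda k(Q^2-\lambda^2)^{-1}(1-\Pi)w,\\
x_4=\frac{Qx_3}{\ii\lambda},\qquad x_5=kF^{-1}\Pi w,
\end{gather*}
where $Q^2-\lambda^2$ is inverted on the range of $1-\Pi$. Then
$$y_1=(P-\lambda)w,\qquad y_2=-\ii(P-\lambda)w-kx_3,\qquad y_3=y_4=0.$$
The functional calculus gives $\|Qx_3\|\leq k\eta/(1-\eta^2)$, while \eqref{ISO} and \eqref{BAND} give
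$\|x_5\|_{\pm\beta}\leq K_\eta\lambda^{\pm\beta-2\gamma}$. As $s\leq1$,
$$
\|h\|_{-\beta}\leq K\big(\|x_3\|_s+\lambda\|x_5\|_{-\beta}+\|x_5\|_\beta\big)
\leq K\eta+K_\eta\lambda^{\kappa-2\gamma}.
$$
Letting $\lambda\to\infty$ in \eqref{TEST}, we find $1\leq K\eta$, which is false for small $\eta$.

\medskip
In the two remaining cases $2\gamma\leq\kappa$. Once $x_1,x_2\in\dom(P)$ and $x_3\in H^1$ are chosen, we
complete them to a vector of $\V$ by
$$
x_4=\frac{Qx_3}{\ii\lambda},\qquad
x_5=\begin{cases}0&\text{if }\beta\geq\frac12,\\-(\ii\lambda)^{-1}F^*x_3&\text{if }\beta<\frac12.\end{cases}
$$
Then $h=F^*x_3$ or $h=Gx_5$, respectively, so that
\begin{equation}
\label{LIFT}
y_3=kx_2+\frac{(N^2-\lambda^2)x_3}{\ii\lambda},\qquad y_4=0,
\end{equation}
and
\begin{equation}
\label{HEAT}
\|h\|_{-\beta}\leq\begin{cases}K\|x_3\|_{2\gamma-\beta}&\text{if }\beta\geq\frac12,\\
K\lambda^{-1}\|x_3\|_{2\gamma+\beta}&\text{if }\beta<\frac12.\end{cases}
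\end{equation}

\medskip
\noindent$\bullet$ {\bf The case $2\gamma<\kappa$.}
The closed form $\|Pu+kv\|^2+\|Nv\|^2$ on $\dom(P)\times H^1$ defines the unbounded positive selfadjoint
operator
$${\mathcal A}(u,v)=\big(P(Pu+kv),\ k(Pu+kv)+N^2v\big)$$
on $H\times H$. Choose $\lambda\to\infty$ and unit vectors $(x_1,x_3)\in\dom({\mathcal A})$ with
$\|({\mathcal A}-\lambda^2)(x_1,x_3)\|\leq1$, and let
$$x_2=\frac{Px_1+kx_3}{\ii\lambda}\in\dom(P).$$
Then $y_2=y_4=0$ and
$$(y_1,y_3)=\frac{({\mathcal A}-\lambda^2)(x_1,x_3)}{\ii\lambda}\to0.$$
The value of the form at $(x_1,x_3)$ is at most $\lambda^2+1$, whence $\|x_2\|\leq K$ and
$\|x_3\|_1\leq K\lambda$. In turn, \eqref{LIFT} gives $\|x_3\|_{-1}\leq K/\lambda$. By interpolation,
$$\|x_3\|_r\leq K\lambda^{\max\{r,-1\}},\quad\forall r\leq1.$$
Now $2\gamma-\beta<0$ if $\beta\geq\frac12$, and $2\gamma+\beta<1$ if $\beta<\frac12$. Either way,
\eqref{HEAT} gives $\|h\|_{-\beta}\to0$, against \eqref{TEST}.

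\medskip
\noindent$\bullet$ {\bf The case $2\gamma=\kappa$.}
Since \eqref{RES} fails, there are sequences $\lambda>0$ and $w$, with $\|w\|=1$, such that
$(P-\lambda)w\to0$ and $Tw\to0$. Set
$$x_1=\ii w,\qquad x_2=w,\qquad x_3=-\ii\lambda k(N+\lambda)^{-1}Tw.$$
Then
$$\|x_3\|+\lambda^{-1}\|Nx_3\|\leq2k\|Tw\|\to0.$$
Hence $y_1,y_2\to0$, and $\|h\|_{-\beta}\to0$ by \eqref{HEAT}. Finally, \eqref{LIFT} gives
$$y_3=kw-k(N-\lambda)Tw=\ii kTw\to0,$$
and \eqref{TEST} is violated again.
\end{proof}

\section{The Resonance Condition}
\label{Sreson}

\noindent
In the rest of the paper, $D=A^{\frac12}$.

\begin{proof}[Proof of the Corollary]
By Theorem \ref{A} we may assume $2\gamma=\kappa$. In both (i) and (ii), $P$ and $N$ are continuous
functions of $A$, and we claim that \eqref{RES} holds if and only if $P-N$ is bounded. If it is bounded,
every unit vector $w\in H^1$ satisfies
$$1=\la(N-\lambda-\ii)w,Tw\ra\leq\big(\|(P-\lambda)w\|+K\big)\|Tw\|,$$
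which implies \eqref{RES}. Conversely, write $N=\Phi(A)$ and test \eqref{RES} with $\lambda=p$ and the
vectors in \eqref{WEYL}. We obtain $|\Phi(\alpha)-p|\leq1/\eps$ for all $\alpha\in\sigma(A)$, as claimed.

In (i), $P-N$ is bounded exactly when $\chi=0$. In (ii), it is bounded exactly when
$$\chi\alpha-\frac{\delta^2}{\rho_2\rho_3}\alpha^{1-\beta}={\rm O}(\sqrt\alpha)\quad\text{on }\sigma(A).$$
Since $1-\beta>\frac12$, this means that $\beta=0$ and $\chi=\delta^2/(\rho_2\rho_3)$.
\end{proof}

When $\chi=0$ and $\beta<\frac12$, a commuting coupling with $2\gamma=1-\beta$ pushes each bending
frequency far above the corresponding shear frequency. A noncommuting one can push it exactly onto the
next shear frequency, while mixing the two modes.

\begin{proposition}
Let $0<\beta<\frac12$ and $2\gamma=1-\beta$, and let $\rho_1=\rho_2=\rho_3=a=b=1$. There exist $A$ and
$B$ satisfying {\rm(H2)} such that $S(t)$ is exponentially stable for every $C$ satisfying {\rm(H1)}.
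\end{proposition}

\begin{proof}
Given an orthonormal basis $(e_j)_{j\geq1}$, and setting $e_0=0$, define
$$Ae_j=j^{\frac1\beta}e_j,\qquad A_+e_j=(j+1)^{\frac1\beta}e_j,\qquad Ye_j=e_{j+1}-e_{j-1}.$$
The operator $Y$ is skew-adjoint on $H$ and bounded on every $H^r$. Let $U_t=\e^{tY}$. The commutator
$[Y,A_+]$ is tridiagonal, with entries of size $j^{\frac1\beta-1}=(j^{\frac1\beta})^{2\gamma}$, so it
maps $H^{r+2\gamma}$ boundedly into $H^{r-2\gamma}$ for all $r$. Consider the symmetric operator
$$
W_t=A^{-\gamma}(U_tA_+U_{-t}-A)A^{-\gamma}
=W_0+\int_0^tA^{-\gamma}U_u[Y,A_+]U_{-u}A^{-\gamma}\,\dd u.
$$
Here $W_0$ is diagonal, with entries between two positive constants, and $W_t-W_0$ has norm ${\rm O}(t)$
on $H^r$, uniformly for $|r|\leq\beta$. For small $t>0$, the binomial series therefore defines an
automorphism
$$J=W_0^{\frac12}\big(W_0^{-\frac12}W_tW_0^{-\frac12}\big)^{\frac12}$$
of all these spaces, with $JJ^*=W_t$. As $\|Y\|\leq2$, we can also fix $t$ so small that
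\begin{equation}
\label{OVER}
|\la e_j,U_te_{j-1}\ra|\geq t-(\e^{2t}-1-2t)\geq\frac t2,\quad\forall j\geq2.
\end{equation}
The operator $B=A^\gamma J$ satisfies (H2), and $N^2=A+BB^*=U_tA_+U_{-t}$. Setting
$\lambda_j=j^{\frac1{2\beta}}$, we have
$$Pe_j=\lambda_je_j,\qquad NU_te_{j-1}=\lambda_jU_te_{j-1}.$$
By \eqref{OVER}, $\|(N-\lambda_j+\ii)^{-1}e_j\|\geq t/2$ for $j\geq2$. Thus these norms have a positive
lower bound over all $j\geq1$.

Suppose that $(P-\lambda)w\to0$ along a sequence of numbers $\lambda$ and unit vectors $w$. The
$\lambda_j$ are at mutual distance at least $1$. Hence, for suitable indices $j$ and up to unimodular
factors, $\lambda-\lambda_j\to0$ and $w-e_j\to0$. So $Tw$ does not tend to zero. This proves
\eqref{RES}, and Theorem \ref{A} applies.
\end{proof}

\section{The Commuting Case}
\label{Scomm}

\noindent
Under \eqref{COMM}, the system reads $\dot x=M(A)x$, where
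$$
M=M(\alpha)=\begin{pmatrix}
0&-p&0&0&0\\
p&0&k&0&0\\
0&-k&0&-q&f\\
0&0&q&0&0\\
0&0&-f&0&-g
\end{pmatrix}.
$$
The matrix $M$ is dissipative, so the functional calculus defines a contraction semigroup
$S(t)=\e^{tM(A)}$. When $f$ and $g$ are powers, with $\beta\geq0$, this is the semigroup of
\S\ref{Ssem}. Indeed, the vectors with bounded spectral support form a core for $M(A)$ on which $M(A)=L$.

An eigenvector $v$ of $M$ with eigenvalue on $\ii\R$ has $v_5=0$, hence $v_3=0$, and the other rows then
force $v=0$. Therefore
$$\mu=\mu(\alpha)=\min\{|\Re\zeta|:\,\zeta\in\sigma(M)\}>0.$$
We denote the Hilbert--Schmidt norm by $\|\cdot\|_{\rm HS}$.

\begin{lemma}
\label{TRACE}
We have $\displaystyle2\int_0^\infty\|\e^{tM}\|_{\rm HS}^2\,\dd t=\tau$.
\end{lemma}

\begin{proof}
The left-hand side is the trace of the real symmetric matrix
$X=2\int_0^\infty\e^{tM}\e^{tM^*}\dd t$, which solves
$$MX+XM^*=-2I.$$
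The diagonal entries of this equation give
$$X_{12}=\frac1p,\qquad X_{23}=-\frac2k,\qquad X_{34}=-\frac1q,\qquad X_{35}=-\frac4f,\qquad X_{55}=\frac5g.$$
Recalling that $p^2-q^2=\chi\alpha$, set
$$
\chi_1=\chi\alpha-k^2,\qquad\chi_2=\chi_1+2k^2-f^2,\qquad
\Theta=\frac2{f^2}\Big(\frac{g\chi_1}{p^2}+\frac{\chi_2}g\Big).
$$
The entries $(2,4)$, $(1,3)$, $(2,5)$, $(4,5)$, $(1,5)$, $(1,4)$ give in turn
\begin{gather*}
X_{14}=\frac{k^2+2q^2}{kpq},\qquad X_{15}=-\frac{2\chi_1}{kpf},\qquad X_{25}=-\frac{2\chi_2}{kfg},\\
X_{45}=\frac{f^2-4q^2}{qfg},\qquad X_{13}=\frac{p\Theta}k,\qquad X_{24}=\frac{q\Theta}k.
\end{gather*}
The entries $(3,5)$, $(3,4)$, $(2,3)$, $(1,2)$ then give
\begin{align*}
X_{33}&=\frac4g+\frac{4g^2+4q^2+2\chi_2}{f^2g},&X_{44}&=X_{33}-\Theta+\frac{f^2}{q^2g}-\frac4g,\\
X_{22}&=X_{33}+\Theta+\frac{\chi_1\Theta}{k^2}-\frac{2\chi_2}{k^2g},&X_{11}&=X_{22}-\Theta.
\end{align*}
Adding up,
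$$
{\rm tr}\,X=\frac{17}g+\frac{16(g^2+q^2)}{f^2g}+\frac{f^2}{q^2g}+\frac{4g\chi_1^2}{k^2p^2f^2}
+\frac{4\chi_2(\chi_1+2k^2-f^2)}{k^2f^2g},
$$
which is \eqref{TAU}.
\end{proof}

The proof of the next lemma adapts a triangularization argument of Davies and Simon \cite{DS}.

\begin{lemma}
\label{GAP}
We have $1\leq\mu\tau\leq25$ and
$$\|(\ii\lambda-M)^{-1}\|\leq\frac7{{\rm dist}(\ii\lambda,\sigma(M))},\quad\forall\lambda\in\R.$$
\end{lemma}

\begin{proof}
Since $\|\e^{tM}\|\geq\e^{-\mu t}$, Lemma \ref{TRACE} gives $\mu\tau\geq1$. Choose an orthonormal basis in
which $M$ is upper triangular, with diagonal entries $\zeta_j$. Then $Z=(\ii\lambda-M)^{-1}$ is upper
triangular, $Z_{jj}=(\ii\lambda-\zeta_j)^{-1}$, and $Z+Z^*\geq0$. The principal minors of order two of
$Z+Z^*$ are nonnegative, so
$$\|Z\|_{\rm HS}^2\leq\sum_j|Z_{jj}|^2+4\sum_{j<l}\Re Z_{jj}\,\Re Z_{ll}.$$
The right-hand side is at most $45\max_j|Z_{jj}|^2$, which proves the resolvent bound. Moreover,
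$$\frac1\pi\int_\R|Z_{jj}|^2\,\dd\lambda=\frac2\pi\int_\R(\Re Z_{jj})^2\,\dd\lambda
=\frac1{|\Re\zeta_j|}\leq\frac1\mu.$$
By the Plancherel theorem and the Cauchy--Schwarz inequality,
\[\tau=\frac1\pi\int_\R\|Z\|_{\rm HS}^2\,\dd\lambda\leq\frac5\mu+\frac{20}\mu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
As $\|\e^{tM}\|$ is nonincreasing, Lemma \ref{TRACE} gives $2t\|\e^{tM}\|^2\leq\tau$. In particular,
$\|\e^{2\tau M}\|\leq\frac12$. Iterating this bound, and using Lemma \ref{GAP} for the lower one,
$$\e^{-25t/\tau}\leq\e^{-\mu t}\leq\|\e^{tM}\|\leq2\cdot2^{-t/(2\tau)}\leq2\e^{-t/(3\tau)}.$$
By the spectral theorem,
$$\|S(t)\Phi(A)\|=\esssup_\alpha\,|\Phi(\alpha)|\,\|\e^{tM(\alpha)}\|,$$
and the two-sided estimate follows. The choice $\Phi=1$ gives the criterion for exponential stability.
Stability follows by dominated convergence, since $\tau$ is everywhere finite.
\end{proof}

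\section{Polynomial Stability}
\label{Spol}

\noindent
We return to the assumptions (H1)--(H2), with $D=A^{\frac12}$, and prove Theorem \ref{B}. Put $\iota=0$
if $\chi=0$ and $\iota=1$ otherwise, so that
$$\omega=\max\{s,\ \iota+\kappa-2\gamma\}.$$

\begin{lemma}
\label{RUP}
For every $\lambda_0>0$ we have $R(\lambda)\leq K\lambda^{2\omega}$ on $[\lambda_0,\infty)$. Besides,
$R(\lambda)\leq2/\lambda$ for small $\lambda>0$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{Sres}, with $\lambda\geq\lambda_0$ and $d\leq1$. Now $P$ is a multiple of
$Q$. Equations \eqref{r1}--\eqref{r2} give $\|x_1\|_{-1}\leq K/\lambda$ and $\|x_1\|_1\leq K\lambda$, so
that
$$\|(1-\Pi)x_1\|\leq K\eta.$$
From \eqref{SHEAR}, the inequality $|P-\lambda|\leq P+\lambda$ and Lemma \ref{UPPER},
\begin{equation}
\label{P1}
\|\Pi(x_2+\ii x_1)\|+\|(P-\lambda)\Pi x_2\|\leq K\big(\|\Pi x_3\|+d\big)\leq K_\eta\lambda^\omega d.
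\end{equation}
From \eqref{BEND} and \eqref{DISS}, for every spectral projection $\Pi'\leq\Pi$ of $Q$,
\begin{equation}
\label{P2}
\|\Pi'x_2\|\leq K_\eta\big(\|(Q-\lambda)\Pi'x_3\|+(1+\lambda^s)d\big).
\end{equation}
If $\chi\neq0$, we take $\Pi'=\Pi$. If $\chi=0$, then $P=Q$. In this case we take for $\Pi'$ the part of
$\Pi$ where $|Q-\lambda|\leq1$, and we estimate $(\Pi-\Pi')x_2$ by \eqref{P1}. In both cases
$$\|(Q-\lambda)\Pi'x_3\|\leq K_\eta\lambda^\iota\|\Pi x_3\|\leq K_\eta\lambda^\omega d,$$
so \eqref{P1}--\eqref{P2} yield $\|\Pi x_1\|+\|\Pi x_2\|\leq K_\eta\lambda^\omega d$. Together with Lemma
\ref{UPPER} and \eqref{EQUI}, this gives
$$1\leq K\eta+K_\eta\lambda^\omega d.$$
Fixing $\eta$ small, we conclude that $\|y\|\geq\lambda^{-2\omega}/K$. The same bound is trivial if
$d>1$.

For arbitrary $\lambda>0$, equations \eqref{r2} and \eqref{r4} give
$\|x_1\|+\|x_3\|\leq K(\lambda+\|y\|)$. If $\lambda$ is small, \eqref{EQUI} then forces
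$\|y\|\geq\lambda/2$.
\end{proof}

\begin{lemma}
\label{RLOW}
If $\beta\geq\frac12$, then $R(\lambda)\geq\lambda^{2\omega}/K$ along a sequence $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Here $\omega=\max\{s,\iota-s\}$. Let $\alpha\in\sigma(A)$ be large, and let $w_n$ be as in \eqref{WEYL}.
We apply Lemma \ref{LOWER} to two sequences, with $y$ and $h$ as in \S\ref{Slack}. For both, $y\to0$ as
$n\to\infty$.

First take $\lambda=p$ and $x=(\ii w_n,w_n,0,0,kF^{-1}w_n)$. Then $h=(\ii\lambda+G)x_5$, and
$$\|h\|_{-\beta}\leq K\big(\lambda^{1-\beta-2\gamma}+\lambda^{\beta-2\gamma}\big)\leq K\lambda^{-s}.$$
Hence $R(\lambda)\geq\lambda^{2s}/K$.

Next, the upper left $4\times4$ block of $M(\alpha)$ is skew-symmetric. Deleting its entries $\pm k$
produces a matrix with eigenvalue $\ii p$. So the block has a unit eigenvector $v\in\CC^4$ with
eigenvalue $\ii\lambda$, where $|\lambda-p|\leq k$. Its last two rows give
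$(q^2-\lambda^2)v_3=-\ii\lambda kv_2$, whence $|v_3|\leq K\lambda^{-\iota}$. For
$x=(v_1w_n,\dots,v_4w_n,0)$ we have $h=v_3F^*w_n$ and $\|h\|_{-\beta}\leq K\lambda^{s-\iota}$. Hence
$R(\lambda)\geq\lambda^{2(\iota-s)}/K$.
\end{proof}

\begin{lemma}
\label{RPOW}
Let $B=\delta A^\gamma$ and $C=cA^\beta$. Put $\omega'=\beta$ if \eqref{EXC} holds and $\omega'=\omega$
otherwise, and suppose $\omega'>0$. Then $R(\lambda)={\rm O}(\lambda^{2\omega'})$ at infinity, and
$R(\lambda)\geq\lambda^{2\omega'}/K$ along a sequence $\lambda\to\infty$.
\end{lemma}

\begin{proof}
We first check that $\tau\asymp\alpha^{\omega'}$. As $\alpha\to\infty$, the first three terms of
\eqref{TAU} have orders $\alpha^{-\beta}$, $\alpha^{\kappa-2\gamma}$ and $\alpha^{s-1}$. If $\chi=0$, the
last two are ${\rm O}(\alpha^{\kappa-2\gamma}+\alpha^s)$, and the fifth has order $\alpha^s$ when
$\gamma>0$; for $\gamma\leq0$ one has $s<\kappa-2\gamma$. If $\chi\neq0$, the fourth has order
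$\alpha^{1+\beta-2\gamma}$. The fifth then has order $\alpha^{2-\beta-2\gamma}+\alpha^s$, unless
\eqref{EXC} holds, in which case it tends to zero. This proves the assertion.

Let $\zeta$ be an eigenvalue of $M(\alpha)$, with unit eigenvector $v$. By \eqref{WEYL},
$\zeta\in\sigma(L)$. The scalar version of \eqref{INV} gives
\begin{equation}
\label{REAL}
|\zeta|^{-1}\leq\|M^{-1}\|\leq K(1+\alpha^{s-1}).
\end{equation}
We claim that there is $\eps_0>0$, independent of $\alpha$, such that
\begin{equation}
\label{FREQ}
\zeta\notin\R\ \text{ and }\ |\Re\zeta|\leq\eps_0\quad\Longrightarrow\quad|\zeta|\asymp\sqrt\alpha.
\end{equation}
Indeed, $\zeta\la\Sigma v,v\ra=\la\Sigma Mv,v\ra$ is real, so that
$$|v_1|^2+|v_3|^2=|v_2|^2+|v_4|^2+|v_5|^2=\tfrac12.$$
Also, $|v_5|^2=|\Re\zeta|/g\leq\frac14$ if $\eps_0$ is small. The second and fourth rows of $M$ now give
$$|\zeta|^2\asymp|\zeta|^2\big(|v_2|^2+|v_4|^2\big)=|pv_1+kv_3|^2+q^2|v_3|^2\asymp\alpha.$$

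By Lemma \ref{GAP}, some eigenvalue satisfies $|\Re\zeta|\leq K\alpha^{-\omega'}$. Since
$\omega'>\max\{0,s-1\}$, estimate \eqref{REAL} shows that it is not real for large $\alpha$. By
\eqref{FREQ}, $\lambda=|\Im\zeta|\asymp\sqrt\alpha$, and
$$R(\lambda)\geq|\Re\zeta|^{-1}\geq\lambda^{2\omega'}/K.$$

In view of Lemma \ref{RUP}, the upper bound needs proof only under \eqref{EXC}. Then $s\leq1$, so by
\eqref{REAL} the real eigenvalues stay away from zero. By Lemma \ref{GAP}, all the eigenvalues satisfy
$|\Re\zeta|\geq\alpha^{-\beta}/K$. Using \eqref{FREQ}, we obtain
$$|\Re\zeta|\geq(1+|\Im\zeta|)^{-2\beta}/K$$
for every eigenvalue, uniformly in $\alpha$. The resolvent bound of Lemma \ref{GAP} then yields
\[R(\lambda)=\sup_{\alpha\in\sigma(A)}\|(\ii\lambda-M(\alpha))^{-1}\|\leq K(1+\lambda)^{2\beta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{RUP} and Proposition \ref{ZERO}, the set $\sigma(L)\cap\ii\R$ is empty if $s\leq1$, and
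equals $\{0\}$ if $s>1$. Theorem \ref{CRIT} then gives the criterion for semiuniform stability, and
exponential stability when $\omega=0$.

Let $\omega>0$. Estimate \eqref{RATE} follows from Lemma \ref{RUP} and Theorem \ref{CRIT}: we use part
(iii) if $s\leq1$, and part (iv) if $s>1$, in which case $2\omega\geq2s>1$. Under \eqref{EXC}, the rate
$t^{-\frac1{2\beta}}$ follows in the same way from Lemma \ref{RPOW}. The operator $W=L(1-L)^{-2}$ has
dense range, because $W^*=\Sigma W\Sigma$ is injective. Hence \eqref{RATE} implies stability.

It remains to prove optimality. Lemmas \ref{RLOW} and \ref{RPOW} provide a sequence $\lambda\to\infty$
with $R(\lambda)\geq\lambda^\nu/K$, where $t^{-1/\nu}$ is the rate in question. Choose unit vectors
$x\in\dom(L)$ such that $y=(\ii\lambda-L)x$ satisfies $\|y\|\leq2/R(\lambda)$, and let
$t=R(\lambda)/4\to\infty$. Then
$$\|S(t)x-\e^{\ii\lambda t}x\|\leq t\|y\|\leq\tfrac12.$$
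From the identities
$$(1-\ii\lambda)(1-L)^{-1}x=x-(1-L)^{-1}y,\qquad W=(1-L)^{-2}-(1-L)^{-1},$$
we get first $(1-L)^{-1}x\to0$, and then $(1-\ii\lambda)Wx+x\to0$. Therefore, for large $\lambda$ in the
sequence,
\[\|S(t)W\|\geq\frac1{4\lambda}\geq\frac{t^{-1/\nu}}K.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} F. Ammar-Khodja, A. Bader and A. Benabdallah, {\it Dynamic stabilization of systems via
decoupling techniques}, ESAIM Control Optim. Calc. Var. {\bf4} (1999), 577--593.

\bibitem{ASL} K. Ammari, F. Shel and Z. Liu, {\it Note on stability of an abstract coupled
hyperbolic-parabolic system: singular case}, arXiv:2211.15821.

\bibitem{BCT} C.J.K. Batty, R. Chill and Y. Tomilov, {\it Fine scales of decay of operator semigroups},
J. Eur. Math. Soc. {\bf18} (2016), 853--929.

\bibitem{BD} C.J.K. Batty and T. Duyckaerts, {\it Non-uniform stability for bounded semi-groups on Banach
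spaces}, J. Evol. Equ. {\bf8} (2008), 765--780.

\bibitem{BT} A. Borichev and Y. Tomilov, {\it Optimal polynomial decay of functions and operator
semigroups}, Math. Ann. {\bf347} (2010), 455--478.

\bibitem{CJMR} C.L. Cardozo, M.A. Jorge Silva, T.F. Ma and J.E. Mu\~noz Rivera, {\it Stability of
Timoshenko systems with thermal coupling on the bending moment}, Math. Nachr. {\bf292} (2019),
2537--2555.

\bibitem{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn and Y. Tomilov, {\it Nonuniform stability of
damped contraction semigroups}, Anal. PDE {\bf16} (2023), 1089--1132.

\bibitem{DDP} V. Danese, F. Dell'Oro and V. Pata, {\it Stability analysis of abstract systems of
Timoshenko type}, J. Evol. Equ. {\bf16} (2016), 587--615; arXiv:1504.00804.

\bibitem{DS} E.B. Davies and B. Simon, {\it Eigenvalue estimates for non-normal matrices and the zeros of
random orthogonal polynomials on the unit circle}, J. Approx. Theory {\bf141} (2006), 189--213.

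\bibitem{LIMA} P.R. de Lima, {\it Lack of exponential stability for thermoelastic Timoshenko and Bresse
systems with full homogeneous Dirichlet boundary conditions}, arXiv:2610.15890.

\bibitem{DP1} F. Dell'Oro and V. Pata, {\it On the stability of Timoshenko systems with Gurtin-Pipkin
thermal law}, J. Differential Equations {\bf257} (2014), 523--548.

\bibitem{DP2} F. Dell'Oro and V. Pata, {\it Second order linear evolution equations with general
dissipation}, Appl. Math. Optim. {\bf83} (2021), 1877--1917.

\bibitem{HL} J. Hao and Z. Liu, {\it Stability of an abstract system of coupled hyperbolic and parabolic
equations}, Z. Angew. Math. Phys. {\bf64} (2013), 1145--1159.

\bibitem{MIL} L. Miller, {\it Controllability cost of conservative systems: resolvent condition and
transmutation}, J. Funct. Anal. {\bf218} (2005), 425--444.

\bibitem{MRR} J.E. Mu\~noz Rivera and R. Racke, {\it Mildly dissipative nonlinear Timoshenko systems --
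global existence and exponential stability}, J. Math. Anal. Appl. {\bf276} (2002), 248--278.

\bibitem{OL} H.P. Oquendo and C.R. da Luz, {\it Asymptotic behavior for Timoshenko systems with
fractional damping}, Asymptot. Anal. {\bf118} (2020), 123--142.

\bibitem{PRU} J. Pr\"uss, {\it On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. {\bf284}
(1984), 847--857.

\bibitem{SAM} M.L. Santos, D.S. Almeida J\'unior and J.E. Mu\~noz Rivera, {\it The stability number of
the Timoshenko system with second sound}, J. Differential Equations {\bf253} (2012), 2715--2733.

\bibitem{SOU} A. Soufyane, {\it Stabilisation de la poutre de Timoshenko}, C. R. Acad. Sci. Paris
S\'er.~I Math. {\bf328} (1999), 731--734.

\end{thebibliography}

\end{document}
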